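# A Short Proof of Asymptotic Normality for Spatio-Temporal Hájek Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

Heterogeneous effects of point-pattern treatments can be estimated from a single time series by inverse probability weighting. The main theorem of Zhou, Imai, Lyall and Papadogeorgou (2024) asserts that a Hájek estimator of this kind, computed with an estimated propensity score, is asymptotically normal for interventions lasting $M$ periods. We give a direct proof whose only imported limit theorem is the martingale central limit theorem. For $M=1$, it yields their theorem with several regularity conditions removed. For $M\ge2$, the theorem cannot be proved as printed. We give examples that satisfy all its hypotheses and have either a different limiting variance or a non-normal limit. Our proof gives the corrected theorem for every $M$, and shows that multiplying the original variance estimator by $M$ restores conservative inference.

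## 1 Introduction

In many studies, treatments and outcomes are maps of events recorded over successive periods. Zhou, Imai, Lyall and Papadogeorgou (2024), hereafter ZILP, estimate conditional average treatment effects in this setting without restricting spillover or carryover. Their inference rests on their Theorem 1, a central limit theorem for a Hájek estimator with an estimated propensity score.

The original proof is long. It stacks the weighted outcomes, the weights and the score into one system, and invokes a general theorem on estimating equations from Papadogeorgou et al. (2022). Checking the four conditions of that theorem takes seven cases and a lemma on the first and second derivatives of the weights. A block matrix inversion and the delta method then produce the variance.

We replace all of this with two observations. First, estimating the propensity score multiplies each bounded weight by a factor $e^{-\Lambda_t}$, where $\sum_t\Lambda_t^2=O_p(1)$. Replacing $e^{-\Lambda_t}$ by $1-\Lambda_t$ therefore costs only $O_p(1)$ over the whole series, and no derivative of the weights has to be controlled. Second, once the terms are grouped by treatment period, the same sums give both the martingale and the correction for estimation. The Hájek ratio is handled by an exact identity.

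The grouping also repairs an error. ZILP treat their summands as martingale differences, but for $M\ge2$ the summands are not adapted to the filtration used, and neighboring summands are correlated. We show that both the variance formula and the covariance assumptions must then be changed. Thus we prove the original theorem for $M=1$, and we disprove and correct it for every $M\ge2$.

**Related Literature.** The framework is due to Papadogeorgou et al. (2022), building on Bojinov and Shephard (2019). The closest work to ours is Dempsey and Huch (2025). They identify the same failure of the martingale property in the Bojinov–Shephard framework and repair it with the decomposition of Gordin (1969). Our martingale differences $d_t$ are theirs, specialized to a fixed lag. Their limit theorems concern lag martingale difference arrays, and estimated weights do not form such an array because they depend on the whole series.

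The reduction of variance by projection on the score is classical (Pierce, 1982; Henmi and Eguchi, 2004; Lok, 2021). Controlling a remainder through the sum of squared likelihood increments is familiar from local asymptotic normality (van der Vaart, 1998, Chapter 7). Our treatment of the likelihood equation follows Cramér (1946). Our contributions are the combination of these devices into a short proof, the corrected variance under an estimated propensity score, and the counterexamples.

## 2 The Estimator and Its Limit

In this section, we describe the estimator and state the results. Regularity conditions and proofs are in the appendix.

### 2.1 Setup

In period $t$, we observe a treatment point pattern $W_t$ and an outcome point pattern $Y_t=Y_t(W_1,\dots,W_t)$ on a region $\Omega$. Let $\mathcal F_t$ be generated by $W_1,\dots,W_t$ together with all potential outcomes and potential covariates. Write $\mathbb E_t$ and $\mathbb V_t$ for the conditional mean and variance given $\mathcal F_t$, with $\mathcal F_t=\mathcal F_0$ for $t<0$. Fix $M\ge1$ and put $n=T-M+1$. A bar denotes an average over $t=M,\dots,T$.

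The region is divided into $p$ pixels, and $N(Y_t)\in\mathbb R^p$ lists their outcome counts. The $p\times L$ matrix $Z_t$ holds basis functions of the moderators measured before treatment $t-M+1$, so it is $\mathcal F_{t-M}$-measurable. Regressing the counts on $Z_t$ gives
$$G_t=G_t(W_1,\dots,W_t)=(Z_t^\top Z_t)^{-1}Z_t^\top N(Y_t).$$

### 2.2 Causal estimands

Two stochastic interventions draw the last $M$ treatments independently from densities $f'$ and $f''$, respectively. Define
$$\beta_t'=\int G_t(W_1,\dots,W_{t-M},w_1,\dots,w_M)\prod_{m=1}^M f'(w_m)\,dw_m ,$$
and define $\beta_t''$ likewise. The coefficient vector of the projected conditional average treatment effect in period $t$ is $\beta_t^*=\beta_t''-\beta_t'$.

### 2.3 Assumptions

The propensity score $e_t$ is the density of $W_t$ given the observed history. The causal assumptions are those of ZILP.

**Assumption 1.** The conditional density of $W_t$ given $\mathcal F_{t-1}$ is $e_t$.

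**Assumption 2.** There is $\delta_W>0$ such that $e_t\ge\delta_W\max(f',f'')$ for all $t$.

### 2.4 Two-step estimation procedure

Let $e_t(\cdot\,;\gamma)$, $\gamma\in\mathbb R^K$, be a model with true parameter $\gamma^*$. Put $\ell_t(\gamma)=\log e_t(W_t;\gamma)$ and $\psi_t=\nabla\ell_t(\gamma^*)$. The estimate $\hat\gamma$ solves $\sum_{t=M}^T\nabla\ell_t(\gamma)=0$. If there are several roots, we take a consistent one, as ZILP do. Remark A.1 proves that one exists.

The weights and the Hájek estimator are
$$\rho_t'(\gamma)=\prod_{j=t-M+1}^t\frac{f'(W_j)}{e_j(W_j;\gamma)},\qquad
\hat\beta_t^H=\left\{\frac{\rho_t''(\hat\gamma)}{\bar\rho''(\hat\gamma)}-\frac{\rho_t'(\hat\gamma)}{\bar\rho'(\hat\gamma)}\right\}G_t,$$
with $\rho''_t$ defined from $f''$. Introduce the column vectors
$$A_t(\gamma)=\big(\rho_t'(\gamma)G_t,\ \rho_t''(\gamma)G_t,\ \rho_t'(\gamma),\ \rho_t''(\gamma)\big),\qquad a_t=(\beta_t',\ \beta_t'',\ 1,\ 1),$$
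and the matrix $J_T=[\,I,\ -I,\ -\bar\beta',\ \bar\beta''\,]$. An omitted argument means $\gamma=\gamma^*$.

### 2.5 Asymptotic properties

We study
$$\Delta_T=\frac1{\sqrt n}\sum_{t=M}^T(\hat\beta_t^H-\beta_t^*).$$
Let $V_{ps}$ be the limiting information matrix of the propensity score model. ZILP assume that
$$\frac1n\sum_{t=M}^T\mathbb V_{t-M}[A_t]\overset p\to\widetilde V^H,\qquad
\frac1n\sum_{t=M}^T\mathbb E_{t-M}\big[\psi_t(A_t-a_t)^\top\big]\overset p\to U, \tag{1}$$
and their Theorem 1 asserts that
$$\Delta_T\overset d\to N\big(0,\ J(\widetilde V^H-U^\top V_{ps}^{-1}U)J^\top\big). \tag{2}$$
Their $J$ is our $J_T$. Since a limit law cannot depend on $T$, we read $J$ in (2) as the probability limit of $J_T$.

For $1\le j\le T$, collect the terms whose weights involve treatment $j$:
$$B_j=\sum_{t=\max(j,M)}^{\min(j+M-1,\,T)}A_t,\qquad d_j=\mathbb E_jB_j-\mathbb E_{j-1}B_j .$$
The appropriate form of (1) is that, for constant matrices $\Sigma$ and $C$,
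$$\frac1T\sum_{t=1}^T\mathbb E_{t-1}[d_td_t^\top]\overset p\to\Sigma,\qquad
\frac1T\sum_{t=1}^T\mathbb E_{t-1}[\psi_td_t^\top]\overset p\to C. \tag{3}$$

**Theorem 1.** *Let $M\ge1$. Under Assumptions 1 and 2, the regularity conditions R1 and R2, and (3), we have $\Delta_T=J_T\xi_T$ with probability tending to one, where*
$$\xi_T\overset d\to N(0,V),\qquad V=\Sigma-C^\top V_{ps}^{-1}C .$$
*In particular, if $J_T\overset p\to J$ for a constant matrix $J$, then $\Delta_T\overset d\to N(0,JVJ^\top)$.*

When $M=1$, we have $B_t=A_t$ and $d_t=A_t-a_t$. Then (3) is (1), with $\Sigma=\widetilde V^H$ and $C=U$, and the conclusion is exactly (2). For $M\ge2$, the matrices $\Sigma$ and $C$ also include the covariances between different periods that (1) leaves out.

With a known propensity score, the same proof gives $\Sigma$ in place of $V$. So the conclusion of ZILP that estimating the propensity score cannot increase the asymptotic variance holds for every $M$ under (3).

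ZILP base their standard errors on $\hat V^H=n^{-1}\sum_{t=M}^TA_t(\hat\gamma)A_t(\hat\gamma)^\top$. The next result shows that $M\hat V^H$ is asymptotically an upper bound for $V$. See Yap (2026) for a similar inflation of sums of squares under dependence.

**Proposition 1.** *Under the conditions of Theorem 1 and the first limit in (1), we have, in the positive semidefinite order,*
$$V\preceq\Sigma\preceq M\widetilde V^H\preceq M\hat V^H+o_p(1).$$

## 3 Counterexamples for Multi-Period Interventions

We now show that our departures from the printed theorem for $M\ge2$ are necessary. Put
$$\sigma_0^2=2(2^M-1),\qquad \sigma_\pm^2=2\sum_{k,l=0}^{M-1}(\pm1)^{k+l}\,2^{\min(k,l)} .$$
The diagonal terms of the double sum contribute $\sigma_0^2$. For $M\ge2$, therefore, $\sigma_+^2$ exceeds both $\sigma_0^2$ and $\sigma_-^2$.

**Proposition 2.** *For every $M\ge2$, there are two models with Poisson treatments and interventions that satisfy all hypotheses of Theorem 1 of ZILP, as well as R1, R2 and convergence of $J_T$. In both, the variance asserted in (2) is $\sigma_0^2$.*

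*(a) In the first, the treatment has no effect and $\Delta_T\overset d\to N(0,\sigma_+^2)$.*

*(b) In the second, $\Delta_T$ converges in distribution to the equal mixture of $N(0,\sigma_+^2)$ and $N(0,\sigma_-^2)$, which is not normal.*

Part (a) shows that the variance formula must change. Part (b) shows that no formula would be valid under (1) alone.

For $M=2$, the true variance in (a) is $10$, while the asserted variance and the limit of $J\hat V^HJ^\top$ are both $6$. The resulting nominal 5% test rejects a true null hypothesis with limiting probability about 0.13.

## 4 Discussion

We have obtained the limit law of the spatio-temporal Hájek estimator from one exponential inequality and one regrouping of terms. The argument needs no overlap at parameter values other than the truth, no conditions on derivatives of the weights, and no nonsingular limiting covariance other than $V_{ps}$.

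Our counterexamples concern the theorem, and we have not reanalyzed the Iraq data studied by ZILP. The omitted covariances can have either sign and may be small in a given application. In that case the factor $M$ is wasteful, and a sharper estimable bound would be useful.

---

# Supplementary Appendix

Sums without limits run from $1$ to $T$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $\lesssim$ for an inequality up to a fixed constant.

## A Asymptotic properties of the Hájek estimator

### A.1 Regularity conditions

**Condition R1 (Boundedness).** Each $Z_t^\top Z_t$ is nonsingular, and $G_t$ is bounded uniformly over periods and treatment paths.

**Condition R2 (Propensity score model).** The model is correctly specified, and $\ell_t$ is three times continuously differentiable on a fixed ball around $\gamma^*$. Its gradient $\psi_t$ at $\gamma^*$ is square integrable, and its Hessian $\dot\psi_t$ there is integrable. In addition:

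(a) $T^{-1}\sum\mathbb E_{t-M}[\psi_t\psi_t^\top]\overset p\to V_{ps}$, a positive definite matrix, and for all $\epsilon>0$,
$$T^{-1}\sum\mathbb E_{t-M}\big[|\psi_t|^21\{|\psi_t|>\epsilon\sqrt T\}\big]\overset p\to0.$$

(b) Put $D_t=\dot\psi_t-\mathbb E_{t-M}\dot\psi_t$. Each entry $x_t$ of $D_t/T$ satisfies $\sum\mathbb E_{t-M}|x_t|^q\overset p\to0$ for some $q\in(0,2]$.

(c) On the ball, the third derivatives of $\ell_t$ are bounded by $\ddot\psi_t$, where $\sum\ddot\psi_t=O_p(T)$.

(d) $\mathbb E_{t-1}\psi_t=0$ and $\mathbb E_{t-1}[\dot\psi_t+\psi_t\psi_t^\top]=0$.

These are the conditions under which ZILP work, with the conventions of their proof made explicit.

- R1 is their Assumption A.1 in the form they use. They bound the counts and basis functions, assume nonsingularity, and infer that the regression coefficients are bounded. That inference needs some uniformity in $t$, and Remark B.1 shows that the theorem fails without it.
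- R2(a) is part 1 of their Assumption A.2.
- R2(b) is weaker than part 2, which has $t^{-q}$ in place of $T^{-q}$. By Kronecker's lemma, it also holds if their series is only required to converge almost surely.
- R2(c) follows from part 3 by Markov's inequality, reading their integrable envelope as one whose mean is bounded in $t$.
- R2(d) results from differentiating $\int e_t(w;\gamma)\,dw=1$ twice under the integral sign. Their proof uses both identities.

We do not need their Assumption A.5(b) on derivatives of the weighted outcomes, or the positive definiteness required in their Assumptions A.1(b), A.4 and A.5(a).

### A.2 Two tools

We use the martingale central limit theorem in the following form (Hall and Heyde, 1980, Corollary 3.1, with the Cramér–Wold device). For each $T$, let $X_1,\dots,X_T$ be square-integrable martingale difference vectors. Suppose that $\sum\mathbb E_{t-1}[X_tX_t^\top]\overset p\to\Gamma$, a constant matrix, and that $\sum\mathbb E_{t-1}[|X_t|^21\{|X_t|>\epsilon\}]\overset p\to0$ for all $\epsilon>0$. Then $\sum X_t\overset d\to N(0,\Gamma)$.

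Every law of large numbers that we need comes from the following lemma, proved by the usual stopping and truncation argument.

**Lemma A.1.** *For each $T$, let $X_1,\dots,X_T$ be integrable or nonnegative random variables with $\sum\mathbb E_{t-M}[\min(|X_t|,X_t^2)]\overset p\to0$. Then, for every fixed integer $k\ge-1$,*
$$\sum(\mathbb E_{t+k}X_t-\mathbb E_{t-M}X_t)\overset p\to0 .$$

**Proof.** Let $I_t$ indicate that the first $t$ terms of the sum in the hypothesis total at most $\epsilon$. It is $\mathcal F_{t-M}$-measurable, and all $I_t$ equal one with probability tending to one. So we may replace $X_t$ by $I_tX_t=X_t'+X_t''$, where $X_t'=I_tX_t1\{|X_t|\le1\}$. By construction,
$$\sum\mathbb E(X_t')^2+\sum\mathbb E|X_t''|\le\epsilon .$$
The terms $(\mathbb E_{t+k}-\mathbb E_{t-M})X_t'$ are orthogonal when their indices differ by at least $k+M$, so their sum has second moment at most $2(k+M)\epsilon$. The corresponding sum for $X_t''$ has absolute mean at most $2\epsilon$. Apply Markov's inequality and let $\epsilon\to0$. ∎

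### A.3 Proof of Theorem 1

By Assumption 2 and R1, the vectors $A_t$, $B_t$ and $d_t$ are uniformly bounded.

**Step 1: Three averages.** First, an entry $X_t$ of $\psi_t\psi_t^\top/T$ satisfies
$$\min(|X_t|,X_t^2)\le T^{-1}|\psi_t|^2\big(\epsilon^2+1\{|\psi_t|>\epsilon\sqrt T\}\big)$$
for every $\epsilon>0$. Hence Lemma A.1 applies to the summands of both limits in R2(a). Taking $k=-1$ shows that R2(a) holds with $\mathbb E_{t-1}$ in place of $\mathbb E_{t-M}$. Taking $k=0$ gives $\sum|\psi_t|^2=O_p(T)$.

Second, let $x_t$ and $q$ be as in R2(b). The lemma with $X_t=|x_t|^q$ and $k=0$ gives $\sum|x_t|^q\overset p\to0$. This implies $\sum x_t^2\overset p\to0$, and also $\sum x_t\overset p\to0$ if $q\le1$. If $q>1$, the last limit follows from the lemma with $X_t=x_t$, since $\min(|x|,x^2)\le|x|^q$. By R2(d), $\dot\psi_t=D_t-\mathbb E_{t-M}[\psi_t\psi_t^\top]$. Therefore
$$\sum|D_t|^2=o_p(T^2),\qquad T^{-1}\sum\dot\psi_t\overset p\to-V_{ps}. \tag{A.1}$$

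Third, an entry $X_t$ of $B_t\psi_t^\top/T$ is $\mathcal F_{t+M-1}$-measurable and has $\sum\mathbb E_{t-M}X_t^2=O_p(1/T)$. Since $\psi_t$ is $\mathcal F_t$-measurable and $\mathbb E_{t-1}\psi_t=0$, we have $\mathbb E_{t-1}[B_t\psi_t^\top]=\mathbb E_{t-1}[d_t\psi_t^\top]$. The lemma with $k=M-1$ and $k=-1$, together with (3), gives
$$T^{-1}\sum B_t\psi_t^\top\overset p\to C^\top. \tag{A.2}$$

**Step 2: The martingale.** By Assumption 1, the density of $W_{t-M+1},\dots,W_t$ given $\mathcal F_{t-M}$ is the denominator of the weights. By Assumption 2, it is positive wherever their numerators are. Cancelling it gives $\mathbb E_{t-M}A_t=a_t$. Telescoping and exchanging the order of summation,
$$\sum_{t=M}^T(A_t-a_t)=\sum_{t=M}^T\ \sum_{j=t-M+1}^t(\mathbb E_j-\mathbb E_{j-1})A_t=\sum d_j. \tag{A.3}$$
The vectors $(d_t,\psi_t)$ are martingale differences. They satisfy the Lindeberg condition because $\psi_t$ does and $d_t$ is bounded. By (3) and Step 1,
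$$\frac1{\sqrt T}\sum\begin{pmatrix}d_t\\ \psi_t\end{pmatrix}\overset d\to N\left(0,\begin{pmatrix}\Sigma&C^\top\\ C&V_{ps}\end{pmatrix}\right). \tag{A.4}$$

**Step 3: The likelihood equation.** Put $u=\hat\gamma-\gamma^*=o_p(1)$. Taylor's formula, (A.1) and R2(c) turn the likelihood equation into $0=\sum_{t=M}^T\psi_t-T\{V_{ps}+o_p(1)\}u$. Hence
$$\sqrt T\,u=V_{ps}^{-1}\,T^{-1/2}\sum\psi_t+o_p(1)=O_p(1). \tag{A.5}$$

**Step 4: The estimated weights.** Write $\lambda_j=\ell_j(\hat\gamma)-\ell_j(\gamma^*)=\psi_j^\top u+r_j$. When $\hat\gamma$ lies in the ball of R2, Taylor's formula gives
$$|r_j|\lesssim|u|^2(|D_j|+b_j),\qquad b_j=\mathbb E_{j-M}|\psi_j|^2+\ddot\psi_j .$$
Here $|u|^2=O_p(1/T)$ and $\sum b_j=O_p(T)$. By (A.1),
$$\sum r_j^2\lesssim|u|^4\Big\{\sum|D_j|^2+\Big(\sum b_j\Big)^2\Big\}=O_p(1),$$
$$\sum|r_j|\lesssim|u|^2\Big\{\Big(T\sum|D_j|^2\Big)^{1/2}+\sum b_j\Big\}=o_p(\sqrt T).$$
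Since $|u|^2\sum|\psi_j|^2=O_p(1)$, we also have $\sum\lambda_j^2=O_p(1)$.

By the definition of the weights,
$$A_t(\hat\gamma)=A_te^{-\Lambda_t},\qquad\Lambda_t=\sum_{j=t-M+1}^t\lambda_j .$$
The Cauchy–Schwarz inequality gives $R^2:=\sum_{t=M}^T\Lambda_t^2\le M^2\sum\lambda_j^2=O_p(1)$. Because $|e^{-x}-1+x|\le x^2e^{|x|}$, replacing every $e^{-\Lambda_t}$ by $1-\Lambda_t$ causes a total error $\lesssim R^2e^R=O_p(1)$. Exchanging the order of summation as before,
$$\sum_{t=M}^T\{A_t(\hat\gamma)-A_t\}=-\sum B_j\lambda_j+O_p(1)=-\Big(\sum B_j\psi_j^\top\Big)u+o_p(\sqrt T).$$
Together with (A.2), (A.3) and (A.5), this yields
$$S_T:=\frac1{\sqrt n}\sum_{t=M}^T\{A_t(\hat\gamma)-a_t\}=\frac1{\sqrt T}\sum\big(d_t-C^\top V_{ps}^{-1}\psi_t\big)+o_p(1). \tag{A.6}$$
By (A.4), $S_T\overset d\to N(0,V)$.

**Step 5: The ratio.** In this step, all weights are evaluated at $\hat\gamma$. We have the identity
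$$\frac{\overline{\rho'G}}{\bar\rho'}-\bar\beta'=\frac{(\overline{\rho'G}-\bar\beta')-\bar\beta'(\bar\rho'-1)}{\bar\rho'},$$
and its analogue with double primes. Subtracting the first from the second gives $\Delta_T=J_T\xi_T$, where
$$\xi_T=-\operatorname{diag}\big(I/\bar\rho',\ I/\bar\rho'',\ 1/\bar\rho',\ 1/\bar\rho''\big)\,S_T .$$
The last two coordinates of (A.6) show that $\bar\rho'$ and $\bar\rho''$ tend to one in probability. By Slutsky's theorem, $\xi_T\overset d\to N(0,V)$. ∎

**Remark A.1 (A consistent root exists).** Steps 1 and 2 do not involve $\hat\gamma$. With R2(c), they give, uniformly over $|v|=T^{-1/4}$,
$$\sum_{t=M}^T\{\ell_t(\gamma^*+v)-\ell_t(\gamma^*)\}=-\tfrac12T\,v^\top V_{ps}v+o_p(\sqrt T).$$
With probability tending to one, this is negative on the whole sphere, so the likelihood has a local maximum inside it. In particular, a unique root is automatically consistent.

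**Remark A.2 (What holds without (3)).** Without (3), we still have $\sum d_t=O_p(\sqrt T)$, $\sum B_t\psi_t^\top=O_p(T)$, and the central limit theorem for $\psi_t$ alone. The proof then gives $\Delta_T=O_p(1)$. Thus the estimator is $\sqrt T$-consistent for every $M$ under the original hypotheses.

### A.4 Proof of Proposition 1

The first inequality is immediate. For the second, fix a vector $v$ and put
$$Q_t=\sum_{j=t-M+1}^t\{v^\top(\mathbb E_j-\mathbb E_{j-1})A_t\}^2 .$$
Orthogonality of martingale increments gives $\mathbb E_{t-M}Q_t=v^\top\mathbb V_{t-M}[A_t]v$. Each $d_j$ is a sum of at most $M$ increments, so the Cauchy–Schwarz inequality gives
$$\frac1T\sum(v^\top d_j)^2\le\frac MT\sum_{t=M}^TQ_t .$$
All summands are bounded. By Lemma A.1, the two sides converge in probability to $v^\top\Sigma v$ and $Mv^\top\widetilde V^Hv$.

For the third inequality, Step 4 gives $\sum_{t=M}^T|A_t(\hat\gamma)-A_t|^2\lesssim R^2e^{2R}=O_p(1)$. Hence, by Lemma A.1,
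$$\hat V^H=\frac1n\sum_{t=M}^TA_tA_t^\top+o_p(1)=\widetilde V^H+\frac1n\sum_{t=M}^Ta_ta_t^\top+o_p(1). \tag{A.7}$$
The middle term on the right is positive semidefinite. ∎

## B Proof of Proposition 2

**The design.** Let $\Omega$ consist of two disjoint regions $\Omega'$ and $\Omega''$, each of area $\log2$. The $W_t$ are independent Poisson processes of unit intensity. The model has constant intensity $e^\gamma$, so $\gamma^*=0$. With $|W_t|$ the number of treated points and $|\Omega|$ the area, the score is $\psi_t=|W_t|-|\Omega|$. The higher derivatives of $\ell_t$ are nonrandom and do not depend on $t$. Thus Assumption 1, R2 and Assumption A.2 of ZILP hold.

The first intervention has intensity zero on $\Omega'$ and one on $\Omega''$. The second reverses these roles. Then
$$\frac{f'(W_t)}{e_t(W_t)}=2\cdot1\{W_t\cap\Omega'=\varnothing\}=1+\eta_t',\qquad \frac{f''(W_t)}{e_t(W_t)}=1+\eta_t'',$$
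where all the $\eta_t'$ and $\eta_t''$ are independent fair signs. Overlap holds with $\delta_W=1/3$. The weights $\rho_t'$ and $\rho_t''$ are independent, each with variance $2^M-1$.

Take one pixel and $Z_t=1$. Let $Y_t$ have $G_t=1+c_t$ points regardless of treatment, where $c_t$ is one of the two sequences
$$c_t^+=(-1)^{\lfloor\sqrt t\rfloor},\qquad c_t^-=(-1)^t .$$
In each sequence, both signs have limiting frequency $1/2$. Moreover, $c^\pm_{t+1}=\pm c^\pm_t$ for all but $o(T)$ indices $t\le T$. Condition R1 holds, $\beta_t^*=0$, and $J_T\to J=(1,-1,-1,1)$.

**The remaining hypotheses of ZILP.** The summands in (1) depend only on $c_t$. So both limits exist and are the same for the two sequences.

ZILP also require the limiting average covariance matrix of $(A_t,\psi_t)$ to be positive definite. A null vector $(v_1,\dots,v_5)$ would make
$$(v_1g+v_3)\rho_t'+(v_2g+v_4)\rho_t''+v_5\psi_t$$
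almost surely constant for both $g=0$ and $g=2$. Since $\psi_t$ is unbounded and the weights are bounded, $v_5=0$. Since the weights are independent and nondegenerate, the other coordinates vanish too. This verifies their Assumptions A.1, A.4 and A.5(a).

Their Assumption A.5(b) asks that $n^{-1}\sum_{t=M}^Tt^{-q}|P_t-\mathbb E_{t-M}P_t|\overset p\to0$ for some $q\in(0,2]$, where $P_t$ is the derivative of $A_t(\gamma)$ at $\gamma^*$. It holds because $\sup_t\mathbb E|P_t|<\infty$.

**The asserted variance.** We have $JA_t=c_t(\rho_t'-\rho_t'')$, so $J\widetilde V^HJ^\top=\sigma_0^2$. Exchanging the counts in the two regions preserves their joint law and $\psi_t$, but reverses the sign of $JA_t$. Hence $UJ^\top=0$, and the variance in (2) is $\sigma_0^2$. Since $Ja_t=0$, (A.7) also gives $J\hat V^HJ^\top\overset p\to\sigma_0^2$.

**Part (a).** For $M\le t\le T-M+1$, the vector $d_t$ is a fixed bounded function of $W_{t-M+1},\dots,W_t$ and $c_t,\dots,c_{t+M-1}$. By Lemma A.1, we may replace $\mathbb E_{t-1}$ in (3) by $\mathbb E_{t-M}$, which here is the ordinary expectation. Apart from $o(T)$ indices, the summands then depend only on $c_t$. So (3) holds, and $CJ^\top=0$ by the same symmetry.

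Put $\pi_{tk}'=\prod_{i=1}^k(1+\eta'_{t-i})$, with $\pi'_{t0}=1$, and define $\pi_{tk}''$ likewise. For $M\le t\le T-M+1$,
$$Jd_t=\sum_{k=0}^{M-1}c_{t+M-1-k}\,\big(\eta_t'\pi_{tk}'-\eta_t''\pi_{tk}''\big).$$
Since $\mathbb E[\pi'_{tk}\pi'_{tl}]=2^{\min(k,l)}$, the sequence $c^\pm$ gives $J\Sigma J^\top=\sigma_\pm^2$. Theorem 1 and (A.6) yield
$$\Delta_T=-\frac1{\sqrt T}\sum_{t=M+1}^TJd_t+o_p(1)\overset d\to N(0,\sigma_\pm^2). \tag{B.1}$$
The choice $c=c^+$ proves (a).

**Part (b).** Now use $c^+$ if $\eta_1'=1$ and $c^-$ otherwise. This is allowed because carryover is unrestricted. For $t>M$, the sign $c_t$ is $\mathcal F_{t-M}$-measurable. The two sequences have the same $\widetilde V^H$, $U$ and $J$, so the hypotheses of ZILP and the asserted variance are unchanged.

On each of the two events, $\Delta_T$ differs by $O(T^{-1/2})$ from the statistic for the corresponding fixed sequence. For a fixed sequence, the sum in (B.1) is independent of $W_1$. The limit is therefore the stated mixture. Its kurtosis exceeds three because $\sigma_+^2\ne\sigma_-^2$, so it is not normal. ∎

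**Remark B.1 (Why R1 is stated uniformly).** Bounded counts, bounded $Z_t$ and nonsingularity in each period are not enough, even for $M=1$. Keep the treatments and interventions above, but take $Z_t=t^{-1/2}$. Let $Y_t$ have one point if $W_t$ lies in a set $H_t$, and none otherwise. Choose $H_t$ to consist of one-point patterns, with probability $1/(8t)$ in each region.

Then $G_t=\sqrt t\,1\{W_t\in H_t\}$, $\beta_t^*=0$ and $J=(1,-1,0,0)$. The pair $(\rho_t'G_t,\rho_t''G_t)$ has limiting covariance $I/2$ and is asymptotically uncorrelated with $(\rho_t',\rho_t'',\psi_t)$. The literal hypotheses of ZILP hold, and (2) asserts a standard normal limit.

However, $|\Delta_T|\le\{2+o_p(1)\}T^{-1/2}\sum G_t$. With probability tending to $\epsilon^{1/4}$, every $G_t$ with $\epsilon T<t\le T$ vanishes. Independently, Markov's inequality gives $T^{-1/2}\sum_{t\le\epsilon T}G_t\le\sqrt\epsilon$ with probability at least $1/2$. Thus
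$$\liminf_{T\to\infty}\mathbb P\big(|\Delta_T|\le3\sqrt\epsilon\big)\ge\epsilon^{1/4}/2,$$
which contradicts a standard normal limit for small $\epsilon$.
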